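# Learning to Persuade at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender observes independent states from an unknown distribution and recommends actions to a stream of receivers. With probability $1-\beta$, all of her $T$ signaling mechanisms must be persuasive. For $n$ states, Zu, Iyer and Xu proved a regret bound of order $\sqrt{nT\log T}/(p_0^2D)$ and a lower bound of order $\sqrt T/(p_0D)$. Here $p_0$ bounds the state probabilities from below, and each best-response region contains a ball of radius $D$. They left the dependence on $p_0$ open.

We determine the dependence on every parameter. For $n\ge3$ states and $m\ge 3$ actions, with $p_0$, $D$ and $\beta$ below absolute constants, the minimax regret is
$$\Theta\left(\min\left\{T,\ \frac{\sqrt{kT\log(k/\beta)}}{p_0D}\right\}\right),\qquad k=\min\Big\{n,\ m^2,\ \frac mD\Big\}.$$
The implied constants are universal and the algorithm is efficient. We also treat instances with no regularity at all. There we identify the largest payoff per round that a persuasive learner can secure, and attain it up to $O(\sqrt T)$ in total.

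**Keywords:** persuasion, minimax regret, robustness, safe learning

## 1. Introduction

A platform that recommends new products must learn their quality distribution while keeping its advice worth following. Zu, Iyer and Xu (2021) modeled this as repeated persuasion with an unknown state distribution. Their algorithm $\mathfrak{Rai}$ uses mechanisms that are persuasive throughout an $\ell_1$-ball around the empirical distribution. Its regret has nearly the right growth in $T$, but their upper and lower bounds differ by a factor $\sqrt{n\log T}/p_0$, which is at least of order $n^{3/2}$. This paper closes that gap.

### 1.1. Motivating Application

**Example 1 (Recommendations in many categories).** A platform runs one recommendation list per category. Users follow a list only if it is well balanced across product types. A scarce kind of premium product makes them tolerate a little imbalance. The platform does not know the frequencies of the types, so every list needs a safety margin, and every margin draws on the same premium supply. Moreover, a single unbalanced list breaks the platform's promise to its users. Our lower bound shows that such instances are the hardest ones. ∎

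### 1.2. Algorithmic Contribution and Regret Characterization

The table compares the bounds, omitting constants and the trivial cap $T$. The earlier upper bound is shown for $\beta=T^{-1/2}$.

| | Upper bound | Lower bound |
|---|---|---|
| Zu, Iyer and Xu | $\sqrt{nT\log T}/(p_0^2D)$ | $\sqrt T/(p_0D)$ |
| Theorems 2 and 3 | $\sqrt{kT\log(k/\beta)}/(p_0D)$ | $\sqrt{kT\log(k/\beta)}/(p_0D)$ |

The new upper bound saves a factor $1/p_0\ge n$. It has no $\log T$ when $\beta$ is fixed, and no explicit dependence on $n$ when there are few actions. The saving requires a new algorithm: Corollary 1 shows that the earlier bound is sharp for $\mathfrak{Rai}$ when $p_0$ is of order $1/n$.

Theorem 4 removes the regularity conditions. If the sender has no initial information, every instance and state distribution admits regret $O(\sqrt T)$ or forces linear regret, and two linear programs decide which.

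### 1.3. Literature Survey

**Learning to persuade.** The model extends that of Kamenica and Gentzkow (2011). From Zu et al. we take the model, the regularity conditions and two ideas. One is to gain robustness by moving posteriors toward the interiors of best-response regions and revealing the state with the leftover probability. The other is to build hard instances from narrow regions and one rare state.

Wu et al. (2022) study a Markovian version under a different condition, which asks that each action be strictly best at individual states. Bacchiocchi et al. (2024) and Li and Lin (2025, 2026) learn from the actions of receivers who hold a prior of their own. Li and Lin obtain polylogarithmic regret that way, but such feedback is absent here. The robustification lemma of Li and Lin (2025) also carries the factor $1/(p_0^2D)$.

**Approximate and robust persuasion.** Dughmi and Xu (2016) obtain approximately persuasive mechanisms from a number of samples independent of $n$. Our mechanisms must be exactly persuasive. For a known prior, Lin and Chen (2025) show that the sender's gain from approximate obedience is at most linear in the violation. Lemma 2 is a counterpart for an inexactly known prior. Gradwohl, Hu and Smorodinsky (2026) characterize robustness to perturbed receiver utilities, while Theorem 4 concerns an unknown distribution.

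**Online optimization.** One of our two learners combines known tools:

- primal–dual multiplicative weights (Arora, Hazan and Kale 2012; Agrawal and Devanur 2015);
- one weight vector per action (Blum and Mansour 2007);
- online-to-batch averaging (Cesa-Bianchi, Conconi and Gentile 2004);
- confidence bounds from betting martingales (Waudby-Smith and Ramdas 2024).

## 2. Model

An instance consists of a set $\Omega$ of $n\ge2$ states, a set $A$ of $m\ge2$ actions, a receiver utility $u:\Omega\times A\to\mathbb R$, a sender utility $v:\Omega\times A\to[0,1]$, and a set $\mathcal B_0\subseteq\Delta(\Omega)$. The sender knows the instance. States $\omega_0,\dots,\omega_{T-1}$ are drawn independently from an unknown $\mu^*\in\mathcal B_0$.

A *mechanism* $\sigma$ assigns a distribution $\sigma(\omega,\cdot)\in\Delta(A)$ to each state. In round $t$ an algorithm chooses $\sigma_t$ from the history and recommends $a_t\sim\sigma_t(\omega_t,\cdot)$. As in Zu et al., receivers follow the recommendations of an algorithm that meets the criterion of Section 2.2. Thus $\sigma_t$ is a function of the past states and of a random seed independent of all states.

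### 2.1. Benchmark: Known State Distribution

Write $f_{ab}=u(\cdot,a)-u(\cdot,b)$. For $x\in\mathbb R_+^\Omega$, let $\mathsf{Pers}(x)$ be the set of mechanisms with
$$\sum_\omega x(\omega)\sigma(\omega,a)f_{ab}(\omega)\ge0\qquad\text{for all }a,b\in A.$$
For a set $\mathcal B$, put $\mathsf{Pers}(\mathcal B)=\bigcap_{x\in\mathcal B}\mathsf{Pers}(x)$. All these sets contain the *full-information mechanism*, which recommends a receiver-optimal action at every state. Define
$$V(x,\sigma)=\sum_{\omega,a}x(\omega)\sigma(\omega,a)v(\omega,a),\qquad \mathsf{OPT}(\mu)=\max_{\sigma\in\mathsf{Pers}(\mu)}V(\mu,\sigma).$$

### 2.2. Persuasiveness Criterion: Unknown Distribution

**Definition 1.** An algorithm is *$\beta$-robustly persuasive* if, for every $\mu\in\mathcal B_0$,
$$\mathbf P_\mu\big(\sigma_t\in\mathsf{Pers}(\mu)\text{ for all }t<T\big)\ge1-\beta .$$

Zu et al. instead require $\sigma_t\in\mathsf{Pers}(\mathcal C_t)$ for history-dependent sets $\mathcal C_t$ that all contain the truth with probability at least $1-\beta$. The definitions are equivalent: take $\mathcal C_t=\{\mu\in\mathcal B_0:\sigma_t\in\mathsf{Pers}(\mu)\}$.

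### 2.3. Sender's Learning Problem

Subject to Definition 1, the sender minimizes
$$\mathsf{Reg}=T\cdot\mathsf{OPT}(\mu^*)-\sum_{t<T}v(\omega_t,a_t).$$
Let $\mathcal P_a$ be the set of beliefs at which $a$ is optimal for the receiver. Let $\mathsf B_1(\mu,r)=\{\nu\in\Delta(\Omega):\|\nu-\mu\|_1\le r\}$, and let $e_\omega$ be the point mass at $\omega$.

For $p_0>0$ and $D\in(0,1]$, an instance is *$(p_0,D)$-regular* if it satisfies the two conditions of Zu et al.:

1. each $\mathcal P_a$ contains a ball $\mathsf B_1(\eta_a,D)$;
2. every $\mu\in\mathcal B_0$ has $\min_\omega\mu(\omega)\ge p_0$.

The second condition forces $p_0\le1/n$. Throughout, logarithms are natural, $c$ and $C$ denote positive universal constants, and
$$k=\min\{n,m^2,m/D\},\qquad \mathcal R=\min\Big\{T,\frac{\sqrt{kT\log(k/\beta)}}{p_0D}\Big\}.$$

## 3. The Algorithm

The algorithm rests on a way to repair a mechanism that is almost persuasive. We allow each action its own set of states, which will be needed for irregular instances.

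**Definition 2.** A family $S=(S_a)_{a\in A}$ of subsets of $\Omega$ has *margin* $d\in(0,1]$ if there are positive multiples $g_{ab}$ of $f_{ab}$ and beliefs $\zeta_a\in\Delta(S_a)$ such that, for all $a,b$:

- $g_{ab}\ge-1$ at every state;
- either $g_{ab}$ vanishes on $S_a$, or $g_{ab}\cdot\zeta_a\ge d$.

If $S_a$ is empty we set $\zeta_a=0$.

**Lemma 1.** *In a $(p_0,D)$-regular instance, the family $S_a\equiv\Omega$ has margin $d=D/4$. The multiples can be chosen with $g_{ab}\le M:=\min\{m,2/D\}$.*

A *partial mechanism on $S$* is a map $\pi:\Omega\times A\to\mathbb R_+$ with $\sum_a\pi(\omega,a)\le1$ and $\pi(\omega,a)=0$ for $\omega\notin S_a$. Write
$$G_{ab}(x,\pi)=\sum_\omega x(\omega)\pi(\omega,a)g_{ab}(\omega).$$
Suppose we are given numbers $s_a\ge0$ and a vector $\ell$ with $\ell\ge q>0$ on $\bigcup_aS_a$. Put $\Lambda=2/(qd)$. The *repair* of $\pi$ recommends $a$ at $\omega\in S_a$ with probability
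$$\frac{\pi(\omega,a)+2s_a\zeta_a(\omega)/(d\,\ell(\omega))}{1+\Lambda\sum_b s_b}.\tag{1}$$
At each state it gives the remaining probability to a receiver-optimal action.

**Lemma 2.** *The repair $\sigma$ is a mechanism with the following properties.*

*(i) $V(\mu,\sigma)\ge V(\mu,\pi)-\Lambda\sum_as_a$ for all $\mu\in\Delta(\Omega)$.*

*(ii) $\sigma\in\mathsf{Pers}(x)$ whenever $x\ge0$ satisfies $\ell\le x\le(1+d/2)\ell$ on $\bigcup_aS_a$ and $G_{ab}(x,\pi)\ge-s_a$ for all $a,b$.*

We now give two learners. Each takes samples $\omega_0,\dots,\omega_{t-1}$, with empirical distribution $\gamma$, and a confidence parameter $\alpha\in(0,1)$.

> **Learner $\mathfrak{Box}$.** Put $\delta=\sqrt{\log(2n/\alpha)/t}$. State by state, put $\ell=(\max\{\sqrt\gamma-\delta,0\})^2$ and $h=(\sqrt\gamma+\delta)^2$. Return a maximizer of $V(\gamma,\sigma)$ over $\mathsf{Pers}([\ell,h])$, where $[\ell,h]=\{x:\ell\le x\le h\}$.

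The constraints are $\sum_\omega\sigma(\omega,a)\min\{\ell(\omega)f_{ab}(\omega),h(\omega)f_{ab}(\omega)\}\ge0$. So $\mathfrak{Box}$ solves a linear program of the same size as the one for a known distribution. It uses neither $p_0$ nor $D$.

The second learner applies to regular instances and uses the objects of Lemma 1. It replays the samples against simulated receivers, who keep a weight $z_{ab}$ for each deviation from $a$ to $b$.

> **Learner $\mathfrak{Dual}$.**
>
> 1. Put $L=\log(2m^2/\alpha)$ and $\Gamma=\sqrt{mML/t}\,/(p_0d)$. If $\Gamma>1/9$, return the full-information mechanism. Otherwise put $\theta=\sqrt{mL/(Mt)}$, $\Lambda=2/(p_0d)$ and $z_{ab}=1$ for all $a,b$. Write $Z_a=\sum_bz_{ab}$.
> 2. For $i=0,\dots,t-1$, use the current weights to define
> $$\rho_i(\omega,a)=\sum_b\frac{z_{ab}/Z_a}{1+\theta g_{ab}(\omega)}.$$
> Let $\pi_i$ be the deterministic mechanism that picks, at each $\omega$, the first maximizer of $v(\omega,a)-(\Lambda/\theta)\log\rho_i(\omega,a)$. Let $\tilde a_i$ be its choice at $\omega_i$. For $a=\tilde a_i$ and all $b$, divide $z_{ab}$ by $1+\theta g_{ab}(\omega_i)$.
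> 3. Return the repair of $\bar\pi=\frac1t\sum_i\pi_i$, with $s_a=(\log Z_a+L)/(\theta t)$, $\ell=\max\{p_0,\gamma/(1+d/5)\}$ and $q=p_0$.

Here $\theta=p_0d\Gamma/M\le1/9$, so all denominators are positive. Also $z_{aa}$ stays equal to $1$, so $s_a\ge0$. The learner needs $O(tnm^2)$ operations.

> **The signaling algorithm.** Use full information in round $0$. At each time $t=2^j<T$, run the learner on all past states with $\alpha=\beta t/(4T)$. Use its output in rounds $t,\dots,\min\{2t,T\}-1$.

**Theorem 1.** *Let $\beta\in(0,1)$. With $\mathfrak{Box}$, the algorithm is $\beta$-robustly persuasive on every instance. With $\mathfrak{Dual}$, it is $\beta$-robustly persuasive on every $(p_0,D)$-regular instance.*

For $\mathfrak{Box}$, the box covers the true distribution. For $\mathfrak{Dual}$, the number $1/z_{ab}$ is the wealth from repeatedly betting that $a$ beats $b$. The final weights therefore certify how far $\bar\pi$ can be from persuasive. Appendix A contains the proofs for this section.

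## 4. Digression: Cost of Robust Persuasion

Following Zu et al., define
$$\mathsf{Gap}(\mu,\mathcal B)=\mathsf{OPT}(\mu)-\max_{\sigma\in\mathsf{Pers}(\mathcal B)}V(\mu,\sigma).$$
Let $\mathsf{OPT}_S(\mu)$ be the maximum of $V(\mu,\sigma)$ over those $\sigma\in\mathsf{Pers}(\mu)$ with $\mu(\omega)\sigma(\omega,a)=0$ whenever $\omega\notin S_a$. We use it only when this program is feasible. Our first bound depends on the total width of a box, rather than on its largest relative width.

**Proposition 1.** *Let $S$ have margin $d$, and let $\mu\ge p>0$ on $\bigcup_aS_a$. If $0\le\ell\le\mu\le h$, then some $\sigma\in\mathsf{Pers}([\ell,h])$ satisfies*
$$V(\mu,\sigma)\ge\mathsf{OPT}_S(\mu)-\frac{4\|h-\ell\|_1}{pd}.$$

For the lower bounds we formalize Example 1. Fix $D\le1/200$ and integers $I\ge1$ and $2\le J\le1/D$. Put $K=IJ$, let $p_0\le1/(2K)$, and set
$$\tau=\frac{4Dp_0}{1-p_0}\le\frac1{100}.$$
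The instance $\mathcal I(I,J)$ has a rare state $\star$ and $K$ further states, the cells of a grid with $I$ rows and $J$ columns. The actions are $a_1,\dots,a_I$, worth $1$ to the sender, and $b_1,\dots,b_J$, worth $0$. We take $\mathcal B_0=\{\mu:\min_\omega\mu(\omega)\ge p_0\}$. The receiver's utility is as follows.

| | at $\star$ | at a cell |
|---|---|---|
| $a_i$ | $4D$ | $-(1+\tau)$ in row $i$, and $-2$ elsewhere |
| $b_j$ | $0$ | $-J$ in column $j$, and $0$ elsewhere |

Let $0<\epsilon\le\tau$ and $w=(1-p_0)/(I(J-\epsilon))$. A vector $\mathbf j=(j_1,\dots,j_I)$ marks one *light* cell $(i,j_i)$ in each row. The distribution $\mu^{\mathbf j}$ gives mass $p_0$ to $\star$, mass $(1-\epsilon)w$ to each light cell, and mass $w$ to every other cell.

**Proposition 2.** *The instance $\mathcal I(I,J)$ is $(p_0,D)$-regular. Each $\mu^{\mathbf j}$ lies in $\mathcal B_0$ and has $\mathsf{OPT}(\mu^{\mathbf j})\ge1-\epsilon$. Moreover, each mechanism $\sigma$ determines a set $U(\sigma)$ of cells such that, for every $\mathbf j$ with $\sigma\in\mathsf{Pers}(\mu^{\mathbf j})$:*

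*(i) no light cell of $\mathbf j$ lies in $U(\sigma)$;*

*(ii) if $|U(\sigma)|\le K/3$, then $V(\mu^{\mathbf j},\sigma)\le1-\epsilon/(20\tau)$.*

The set $U(\sigma)$ consists of the cells left unprotected against being light. Protecting most cells costs order $\epsilon/(p_0D)$.

Zu et al. bounded the cost of an $\ell_1$-ball of radius $r$ by $4r/(p_0^2D)$ and gave an example of order $r/(p_0D)$. The two propositions determine the true order.

**Corollary 1.** *In a $(p_0,D)$-regular instance, $\mathsf{Gap}(\mu,\mathsf B_1(\mu,r))\le16nr/(p_0D)$ for all $\mu\in\mathcal B_0$. Conversely, the following hold in $\mathcal I(I,2)$, which has $n=2I+1$ states.*

*(i) For each $r>0$, some $\mu\in\mathcal B_0$ has $\mathsf{Gap}(\mu,\mathsf B_1(\mu,r))\ge c\min\{1,nr/(p_0D)\}$.*

*(ii) Run $\mathfrak{Rai}$ with its radii $r_t=\min\{2,\sqrt{n/t}\,(1+\sqrt{\Phi\log T})\}$, where $\Phi\log T\ge9$. For some $\mu^*\in\mathcal B_0$, its expected regret is at least $c\min\{T,n^{3/2}\sqrt{\Phi T\log T}/(p_0D)\}$.*

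The proofs are in Appendix B.

## 5. Regret Analysis

Our main result is the following bound, together with its converse in Theorem 3.

**Theorem 2.** *Let the instance be $(p_0,D)$-regular, and let $T\ge1$ and $\beta\in(0,1)$. Run the signaling algorithm with $\mathfrak{Box}$ if $k=n$, and with $\mathfrak{Dual}$ otherwise. For every $\mu^*\in\mathcal B_0$,*
$$\mathsf{Reg}\le C\min\Big\{T,\frac{\sqrt{kT\log(k/\beta)}}{p_0D}\Big\}$$
*holds with probability at least $1-\beta$, and also in expectation.*

The box has total width of order $\sqrt{n\log(n/\alpha)/t}$, so Proposition 1 handles $\mathfrak{Box}$. The learner $\mathfrak{Dual}$ prices violations at exactly the rate $\Lambda$ that the repair later charges. Its payoff net of repairs can therefore be compared with the optimal mechanism one sample at a time. Appendix C contains the proofs for this section.

### 5.1. Lower Bound

**Theorem 3.** *Let $n,m\ge3$, $p_0\le\min\{1/4,1/n\}$ and $D\le1/200$. There is a $(p_0,D)$-regular instance, with at most $n$ states and at most $m$ actions, with the following property. For every $T\ge1$, every $\beta\in(0,1/100]$ and every $\beta$-robustly persuasive algorithm, some $\mu^*\in\mathcal B_0$ gives*
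$$\mathbf E[\mathsf{Reg}]\ge c\,\mathcal R .$$
*If $T\ge300$, then also $\mathsf{Reg}\ge c\,\mathcal R$ with probability at least $1/3$.*

The proof changes one row of the grid at a time, as in Assouad's method. It counts outcomes in which exactly one row fails. These events are disjoint, so a typical row may fail in this way with probability at most $\beta/I$. That is the source of the factor $\log(k/\beta)$.

The same arguments settle two related questions.

**Corollary 2.** *(i) In the parameter range of Theorem 3, let $0<\xi<1/25$. The worst-case number of samples needed to output a mechanism that is persuasive and $\xi$-optimal with probability $1-\beta$ is $\Theta\big(k\log(k/\beta)/(p_0D\xi)^2\big)$.*

*(ii) Replace the ball condition by the margin condition used by Li and Lin (2025): $u\in[0,1]$, and each $a$ has a belief $\eta_a$ with $f_{ab}\cdot\eta_a\ge D$ for all $b\ne a$. Then Theorems 2 and 3 hold with $k=\min\{n,m\}$, the latter for $D\le1/800$.*

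### 5.2. Instances Without Regularity

Now take any instance and any $\mu^*\in\mathcal B_0$. Let $\Omega^*$ be the support of $\mu^*$, and let $p^*$ be its smallest positive mass.

Call $\nu\in\Delta(\Omega^*)$ *stable for $a$* if, for each $b$, either $f_{ab}\cdot\nu>0$ or $f_{ab}$ vanishes on the support of $\nu$. Let $S_a^*$ be the union of the supports of these beliefs. Mixtures of stable beliefs are stable, so each nonempty $S_a^*$ is the support of a single stable belief. Hence $S^*$ has some margin $d^*>0$, which depends only on $u$ and $\Omega^*$.

A point mass $e_\omega$ with $\omega\in\Omega^*$ is stable for every action that is optimal at $\omega$. So the program $\mathsf{OPT}_{S^*}(\mu^*)$ is feasible. Put
$$\Delta^*=\mathsf{OPT}(\mu^*)-\mathsf{OPT}_{S^*}(\mu^*)\ge0 .$$

**Theorem 4.** *(i) With $\mathfrak{Box}$, the signaling algorithm satisfies*
$$\mathsf{Reg}\le T\Delta^*+C\,\frac{\sqrt{nT\log(n/\beta)}}{p^*d^*}$$
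*with probability at least $1-\beta$, and also in expectation.*

*(ii) Suppose $\mathcal B_0$ contains a relatively open subset of $\Delta(\Omega^*)$ whose closure contains $\mu^*$, as it does when $\mathcal B_0=\Delta(\Omega)$. Then every $\beta$-robustly persuasive algorithm satisfies*
$$\mathsf{Reg}\ge T\Delta^*-\sqrt{T\log(1/\beta)}$$
*with probability at least $1-3\beta$.*

Under the hypothesis of (ii), and for fixed $\beta<1/4$, sublinear regret is therefore possible exactly when $\Delta^*=0$. In that case $\mathfrak{Box}$ achieves $O(\sqrt T)$. The reason for (ii) is that a mechanism which leaves $S^*$ is persuasive only for a null set of distributions, and finitely many samples cannot locate such a set.

## 6. Conclusion

The minimax regret of robustly persuasive learning is linear in $1/(p_0D)$. Its statistical dimension is $\min\{n,m^2,m/D\}$, and the logarithm $\log(k/\beta)$ multiplies that dimension. Without regularity, the unavoidable loss per round is $\Delta^*$.

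The upper bound holds for all parameter values. The lower bound requires at least three states and three actions, and it requires $p_0$, $D$ and $\beta$ to lie below the stated constants. We make no claim of sharpness outside that range, and we have not optimized the constants.

## Appendix A. Proofs from Section 3

**Proof of Lemma 1.** For each pair $a,b$, let $\omega_{ab}$ maximize $f_{ab}$. Define
$$\zeta_a=\Big(1-\frac D4\Big)\eta_a+\frac D{4m}\sum_be_{\omega_{ab}}.$$
If $f_{ab}\equiv0$, take $g_{ab}=0$. Otherwise write $f=f_{ab}$. For every $\omega$, the belief $(1-D/2)\eta_a+(D/2)e_\omega$ lies in $\mathcal P_a$, and the same holds with $b$ in place of $a$. Therefore
$$(1-D/2)\,f\cdot\eta_a\ge-\tfrac D2\min f,\qquad -(1-D/2)\,f\cdot\eta_b\ge\tfrac D2\max f .$$
If $f\ge0$, the second inequality forces $f\equiv0$. So we may rescale $f$ to have $\min f=-1$. Put $F=\max f$. The first inequality gives $F>0$, and the second gives $F\le2/D$. The first also gives
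$$f\cdot\zeta_a\ge\frac D2+\frac D{4m}(F-m)=\frac D4\Big(1+\frac Fm\Big).$$
Take $g_{ab}=f/(1+F/m)$. Then $g_{ab}\ge-1$, $g_{ab}\cdot\zeta_a\ge D/4$ and $\max g_{ab}\le\min\{F,m\}\le M$. ∎

**Proof of Lemma 2.** At each state, the numerators in (1) sum to at most $1+\Lambda\sum_as_a$. So $\sigma$ is a mechanism. The probability given to receiver-optimal actions contributes nonnegatively to $V$ and to every $G_{ab}$, so we may ignore it.

Part (i) follows from $V/(1+y)\ge V-y$ for $V\in[0,1]$ and $y\ge0$.

For (ii), the constraint $(a,b)$ holds trivially if $g_{ab}$ vanishes on $S_a$. Otherwise, $g_{ab}\ge-1$ and $0\le x/\ell-1\le d/2$ on $S_a$ give
$$\sum_{\omega\in S_a}\frac{x(\omega)}{\ell(\omega)}\zeta_a(\omega)g_{ab}(\omega)\ge g_{ab}\cdot\zeta_a-\frac d2\ge\frac d2 .$$
The numerator of (1) thus contributes at least $-s_a+(2s_a/d)(d/2)=0$ to the constraint. ∎

**Proof of Theorem 1.** The parameters $\alpha$ of all calls to the learner sum to at most $\beta/2$. It suffices to show that each call returns an element of $\mathsf{Pers}(\mu)$ with probability at least $1-\alpha$, where $\mu$ is the true distribution.

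*The learner $\mathfrak{Box}$.* The binary relative entropy satisfies $\mathrm{kl}(x\|y)\ge(\sqrt x-\sqrt y)^2$. Chernoff's bound therefore gives
$$\mathbf P\big(|\sqrt{\gamma(\omega)}-\sqrt{\mu(\omega)}|>\delta\big)\le2e^{-t\delta^2}=\alpha/n .$$
Hence $\mu\in[\ell,h]$ with probability at least $1-\alpha$.

*The learner $\mathfrak{Dual}$.* We may assume $\Gamma\le1/9$. Since $mM\ge2$ and $p_0\le1/n$, we then have $tp_0d^2=mML/(p_0\Gamma^2)\ge162nL$. By the multiplicative Chernoff bound, $|\gamma-\mu|\le(d/5)\mu$ at all states, except with probability
$$2n\exp(-tp_0d^2/75)\le2ne^{-2nL}\le e^{-L}.$$
On this event $\ell\le\mu\le\frac{1+d/5}{1-d/5}\,\ell\le(1+d/2)\ell$.

Fix $a,b$. The mechanism $\pi_i$ depends only on the samples before $\omega_i$. Given those samples, the positive variable $1+\theta\pi_i(\omega_i,a)g_{ab}(\omega_i)$ has mean
$$1+\theta G_{ab}(\mu,\pi_i)\le\exp\big(\theta G_{ab}(\mu,\pi_i)\big).$$
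The product of these variables is the final value of $1/z_{ab}$. Hence $\mathbf E\big[z_{ab}^{-1}\exp(-\theta tG_{ab}(\mu,\bar\pi))\big]\le1$. By Markov's inequality, except with probability $e^{-L}$,
$$G_{ab}(\mu,\bar\pi)\ge-\frac{\log z_{ab}+L}{\theta t}\ge-s_a .$$
By Lemma 2(ii), the output is persuasive except with probability $(m^2+1)e^{-L}\le\alpha$. ∎

## Appendix B. Proofs from Section 4

**Proof of Proposition 1.** Put $W=\|h-\ell\|_1$. If $W>pd/4$, the full-information mechanism suffices. Otherwise put $q=3p/4$ and $\kappa=W/q\le d/3$. On $\bigcup_aS_a$ we have $\ell\ge q$ and $\mu\le h\le(1+\kappa)\ell$.

Let $\sigma^*$ attain $\mathsf{OPT}_S(\mu)$. Define a partial mechanism on $S$, and numbers $s_a$, by
$$\pi(\omega,a)=\frac{\mu(\omega)\sigma^*(\omega,a)}{(1+\kappa)\ell(\omega)}\quad(\omega\in S_a),\qquad s_a=\sum_\omega\pi(\omega,a)\big(h(\omega)-\ell(\omega)\big).$$
Then $\sum_as_a\le W$ and $G_{ab}(\ell,\pi)=G_{ab}(\mu,\sigma^*)/(1+\kappa)\ge0$. Since $g_{ab}\ge-1$, it follows that $G_{ab}(x,\pi)\ge-s_a$ for all $x\in[\ell,h]$. Also,
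$$V(\mu,\pi)\ge V(\ell,\pi)=\frac{\mathsf{OPT}_S(\mu)}{1+\kappa}\ge\mathsf{OPT}_S(\mu)-\kappa .$$
By Lemma 2, the repair of $\pi$ lies in $\mathsf{Pers}([\ell,h])$. It loses at most $\kappa+2W/(qd)\le4W/(pd)$. ∎

**Proof of Proposition 2.** *Regularity.* Within an $\ell_1$-ball of radius $D$, the mass of any set differs from its mass at the center by at most $D/2$.

Take $\eta_{a_i}=(1-D)e_\star+De_{(i,1)}$. In its ball, row $i$ has mass at least $D/2$ and every other row has mass at most $D/2$. So $a_i$ is best among $a_1,\dots,a_I$. Its utility is at least $4D(1-3D/2)-3D\ge0$, while each $b_j$ has utility at most $0$.

Take $\eta_{b_j}$ uniform on the cells outside column $j$. In its ball, column $j$ has mass at most $D/2$ and every other column has mass at least $1/(J-1)-D/2\ge D/2$. So $b_j$ is best among $b_1,\dots,b_J$. Its utility is at least $-JD/2\ge-1/2$, while each $a_i$ has utility at most $2D^2-(1-D/2)<-1/2$.

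Every cell has mass at least $(1-\epsilon)w\ge0.74/K\ge p_0$, so $\mu^{\mathbf j}\in\mathcal B_0$.

*The benchmark.* Recommend $a_i$ with probability $1/I$ at $\star$, with probability $1$ at the light cell of row $i$, and with probability $1-\epsilon$ at the other cells of that row. Give the remaining probability to receiver-optimal actions, which cannot harm any constraint. Deviating from $a_i$ to another $a_{i'}$ is unprofitable. The slack against $b_j$ is at least
$$4Dp_0/I-\tau J(1-\epsilon)w=\tau w\big((J-\epsilon)-J(1-\epsilon)\big)\ge0 .$$
So this mechanism is persuasive, and its value is at least $1-\epsilon$.

*The set $U(\sigma)$.* Put
$$c_i=\sigma(\star,a_i),\qquad y_{ij}=\sigma((i,j),a_i),\qquad o_{ij}=\sum_{i'\ne i}\sigma((i',j),a_i).$$
Let $y_i$ and $o_i$ be the sums over $j$, and let $y$ and $o$ be the sums over both indices. Define
$$Q_{ij}=J(y_{ij}+o_{ij})+\tau Kc_i-(1+\tau)(y_i-\epsilon)-2(1-\epsilon)o_i,$$
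$$U(\sigma)=\{(i,j):Q_{ij}<\epsilon Jy_{ij}\}.$$

Let $\sigma\in\mathsf{Pers}(\mu^{\mathbf j})$. Consider the joint mass of states and the recommendation $a_i$, in units of $w$.

- Column $j$ carries at most $y_{ij}+o_{ij}-\epsilon y_{ij}\mathbf 1\{j=j_i\}$.
- Row $i$ carries at least $y_i-\epsilon$.
- The other rows together carry at least $(1-\epsilon)o_i$.

Also $4Dp_0/w\le\tau K$. The constraint for the pair $(a_i,b_j)$ therefore implies
$$Q_{ij}\ge\epsilon Jy_{ij}\mathbf 1\{j=j_i\}\ge0 .$$
This proves (i).

Now sum over all cells. Use $Q_{ij}\ge0$ on $U(\sigma)$ and $Q_{ij}\ge\epsilon Jy_{ij}$ elsewhere. Since $y_{ij}\le1$ and $\sum_ic_i\le1$,
$$\epsilon\big(y-|U(\sigma)|\big)\le\frac1J\sum_{i,j}Q_{ij}\le\tau K-\tau y+(1+\tau)\epsilon I-(1-2\epsilon)o .$$
We have $I\le K/2$ and $1-2\epsilon\ge\tau+\epsilon$. If $|U(\sigma)|\le K/3$, rearranging gives
$$(\tau+\epsilon)(K-y-o)\ge\epsilon K\Big(\frac{1-\tau}2-\frac13\Big)\ge0.16\,\epsilon K .$$
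The quantity $K-y-o$ is the sum, over cells, of the probability of recommending some $b_j$. Hence
$$1-V(\mu^{\mathbf j},\sigma)\ge\frac{0.74}K\cdot\frac{0.16\,\epsilon K}{2\tau}\ge\frac\epsilon{20\tau}.\qquad∎$$

**Proof of Corollary 1.** The ball lies in the box with $\ell=\max\{\mu-r/2,0\}$ and $h=\mu+r/2$, whose total width is at most $nr$. Proposition 1 and Lemma 1 give the upper bound.

For (i), take $\epsilon=\min\{\tau,Kr/3\}$ and any $\mu=\mu^{\mathbf j}$. Moving one light cell changes $\mu$ by $2w\epsilon\le3\epsilon/K\le r$ in $\ell_1$. By Proposition 2(i), any $\sigma$ that is persuasive on the ball has $U(\sigma)=\emptyset$. The gap is therefore at least $\epsilon/(20\tau)-\epsilon\ge\epsilon/(25\tau)$.

For (ii), use this $\mu$ with $r=r_T/2$. In round $0$, $\mathfrak{Rai}$ is persuasive on all of $\mathcal B_0$. In round $t\ge1$, it is persuasive on $\mathsf B_1(\gamma,r_t)$, where $\gamma$ is the current empirical distribution. We have
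$$\mathbf E\|\gamma-\mu\|_1\le\sum_\omega\sqrt{\mu(\omega)/t}\le\sqrt{n/t}.\tag{2}$$
By Markov's inequality, that ball contains $\mathsf B_1(\mu,r)$ with probability at least $1/2$. Each round thus has expected regret at least $\epsilon/(40\tau)-\epsilon\ge\epsilon/(80\tau)$. ∎

## Appendix C. Proofs from Section 5

### C.1. Proof of Theorem 2

We first bound the loss of a single call to each learner. Let $\mu$ be the true distribution and $\hat\sigma$ the output.

**Lemma 3.** *Let $S$ have margin $d$, and let $\mu\ge p>0$ on $\bigcup_aS_a$. The output of $\mathfrak{Box}$ satisfies*
$$\mathsf{OPT}_S(\mu)-V(\mu,\hat\sigma)\le\frac{45}{pd}\sqrt{\frac{n\log(2n/\alpha)}t}$$
*in expectation. With probability at least $1-\alpha$, it is persuasive and satisfies this bound.*

**Proof.** We may assume $\delta\sqrt n\le1$. Since $h-\ell\le4\delta\sqrt\gamma+\delta^2$ at each state, the total width satisfies $W\le4\delta\sqrt n+n\delta^2\le5\delta\sqrt n$.

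The box contains $\gamma$. Enlarging it to contain $\mu$ therefore adds at most $\|\gamma-\mu\|_1$ to its width. Apply Proposition 1 to the enlarged box. The resulting mechanism is feasible for the program solved by $\mathfrak{Box}$. Since $|V(\gamma,\sigma)-V(\mu,\sigma)|\le\frac12\|\gamma-\mu\|_1$ for all $\sigma$, we get
$$\mathsf{OPT}_S(\mu)-V(\mu,\hat\sigma)\le\frac{4W+5\|\gamma-\mu\|_1}{pd}.$$
The bound in expectation follows from (2). With probability at least $1-\alpha$ we have $\mu\in[\ell,h]$. In that case $\hat\sigma$ is persuasive and $\|\gamma-\mu\|_1\le W$. ∎

**Lemma 4.** *The output of $\mathfrak{Dual}$ satisfies $\mathsf{OPT}(\mu)-V(\mu,\hat\sigma)\le9\Gamma$ in expectation. With probability at least $1-\alpha$, it is persuasive and satisfies this bound.*

**Proof.** We may assume $\Gamma\le1/9$. Let $\sigma^*$ attain $\mathsf{OPT}(\mu)$. For the analysis only, draw $a_i^*\sim\sigma^*(\omega_i,\cdot)$.

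On $[-1,M]$, the convex function $g\mapsto1/(1+\theta g)$ lies below its chord:
$$\frac1{1+\theta g}\le1+\frac{\theta^2M-\theta g}{(1-\theta)(1+\theta M)}.$$
The weights at step $i$ are determined by the past, and $G_{ab}(\mu,\sigma^*)\ge0$ for all $a,b$. So the conditional mean of $\rho_i(\omega_i,a_i^*)$ given the past is at most $1+2\theta^2M$. Since $\theta^2Mt=mL$, the variable
$$Y=\sum_i\log\rho_i(\omega_i,a_i^*)-2mL$$
satisfies $\mathbf Ee^Y\le1$. Thus $\mathbf EY\le0$ and $\mathbf P(Y>L)\le e^{-L}$.

Next put
$$X=\sum_i\big(v(\omega_i,\tilde a_i)-v(\omega_i,a_i^*)\big)-t\big(V(\mu,\bar\pi)-\mathsf{OPT}(\mu)\big).$$
This is a sum of martingale differences, each conditionally confined to an interval of length $2$. Thus $\mathbf EX=0$, and the Azuma–Hoeffding inequality gives $\mathbf P(X>\sqrt{2tL})\le e^{-L}$.

Step $i$ multiplies $Z_{\tilde a_i}$ by $\rho_i(\omega_i,\tilde a_i)$ and leaves the other $Z_a$ unchanged. By the choice of $\tilde a_i$, the final weights satisfy
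$$\frac\Lambda\theta\sum_a\log\frac{Z_a}m=\frac\Lambda\theta\sum_i\log\rho_i(\omega_i,\tilde a_i)\le\sum_i\big(v(\omega_i,\tilde a_i)-v(\omega_i,a_i^*)\big)+\frac\Lambda\theta(Y+2mL).$$
Combining this with Lemma 2(i) gives
$$\mathsf{OPT}(\mu)-V(\mu,\hat\sigma)\le\frac Xt+\frac\Lambda{\theta t}\big(Y+3mL+m\log m\big).$$
Now $\Lambda mL/(\theta t)=2\Gamma$, $\log m\le L/2$, $L\le mL/2$ and $\sqrt{2L/t}\le\Gamma$. So the right side has mean at most $7\Gamma$. It is at most $9\Gamma$ except with probability $2e^{-L}$. Adding the failure events from the proof of Theorem 1 gives total probability at most $(m^2+3)e^{-L}\le\alpha$. ∎

**Proof of Theorem 2.** If $k<n$, then $mM\le2k$ and $m\le k$. So in both cases, Lemmas 3 and 4 with $d=D/4$ bound the loss of one call by
$$\frac{180}{p_0D}\sqrt{\frac{k\log(2k/\alpha)}t}.\tag{3}$$
Put $L_0=\log(8k/\beta)>2$. For $\alpha=\beta t/(4T)$,
$$\log(2k/\alpha)=L_0+\log(T/t)\le L_0\sqrt{T/t}.$$
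The output at time $t=2^j$ is used for at most $t$ rounds, and
$$\sum_{t=2^j<T}\sqrt{t\log(2k/\alpha)}\le\sqrt{L_0}\sum_{t=2^j<T}(tT)^{1/4}\le7\sqrt{L_0T}.$$
Therefore
$$\sum_{t<T}\big(\mathsf{OPT}(\mu^*)-V(\mu^*,\sigma_t)\big)\le1+\frac{1260\sqrt{kTL_0}}{p_0D},$$
both in expectation and with probability at least $1-\beta/2$.

The regret differs from the left side by a martingale with mean zero. By Azuma–Hoeffding, that martingale exceeds $\sqrt{T\log(2/\beta)}$ with probability at most $\beta/2$. Finally, $L_0\le4\log(k/\beta)$ because $k\ge2$, and $\mathsf{Reg}\le T$ always. ∎

### C.2. Proofs of Theorem 3 and Corollary 2

**Lemma 5.** *In $\mathcal I(I,J)$, let $\beta\le1/100$ and $\epsilon^2\le K\log(I/\beta)/(15T)$. Let $U$ be a set of cells computed from $T$ samples and an independent seed. Suppose that, under each $\mu^{\mathbf j}$, the set $U$ contains a light cell with probability at most $\beta$. Then for some $\mathbf j$,*
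$$\mathbf P_{\mathbf j}\big(U\text{ contains no light cell, and }|U|>K/3\big)\le0.48,$$
*where $\mathbf P_{\mathbf j}$ denotes probability under $\mu^{\mathbf j}$.*

**Proof.** Let $F_{\mathbf j}=\{i:(i,j_i)\in U\}$. Given $\mathbf j$ and a cell $(i,j)$, let $\mathbf j'$ be $\mathbf j$ with its $i$th entry replaced by $j$. If $\mathbf j'\ne\mathbf j$, the two distributions differ by swapping the masses $w$ and $(1-\epsilon)w$. In all cases,
$$\sum_\omega\frac{\mu^{\mathbf j}(\omega)^2}{\mu^{\mathbf j'}(\omega)}\le1+w\epsilon^2\,\frac{2-\epsilon}{1-\epsilon}\le1+\frac{3\epsilon^2}K .$$
So the likelihood ratio of $T$ samples has second moment at most $e^{3T\epsilon^2/K}\le(I/\beta)^{1/5}$ under $\mathbf P_{\mathbf j'}$.

If $F_{\mathbf j}=\emptyset$ and $(i,j)\in U$, then $F_{\mathbf j'}=\{i\}$. The Cauchy–Schwarz inequality gives
$$\mathbf P_{\mathbf j}\big(F_{\mathbf j}=\emptyset,\ (i,j)\in U\big)^2\le(I/\beta)^{1/5}\,\mathbf P_{\mathbf j'}\big(F_{\mathbf j'}=\{i\}\big).$$
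Average over uniform $(\mathbf j,i,j)$. The pair $(\mathbf j',i)$ is then uniform. For fixed $\mathbf j'$, the $I$ events $\{F_{\mathbf j'}=\{i\}\}$ are disjoint and have total probability at most $\beta$. So the right side averages to at most $(\beta/I)^{4/5}$. By Jensen's inequality, some $\mathbf j$ satisfies
$$\mathbf E_{\mathbf j}\big[\mathbf 1\{F_{\mathbf j}=\emptyset\}\,|U|/K\big]\le(\beta/I)^{2/5}\le0.16 .$$
Markov's inequality completes the proof. ∎

**Proof of Theorem 3.** *Choice of the grid.* If $k<16$, take $I=1$ and $J=2$. Otherwise take
$$J=\big\lfloor\min\{\sqrt k/2,\,1/D\}\big\rfloor,\qquad I=\lfloor k/(8J)\rfloor .$$
In the second case $2\le J\le m/2$ and $k/J\le\max\{4\sqrt k,2kD\}\le4m$, so $I\le m/2$. Also $k/(8J)\ge\sqrt k/4\ge1$. In both cases,
$$I+J\le m,\qquad k/16\le K\le\max\{2,n/2\},\qquad I\ge\sqrt k/8 .$$
Hence $K+1\le n$ and $p_0\le1/(2K)$, so $\mathcal I(I,J)$ is an admissible instance. Since $\beta\le1/64$, we also have $\log(I/\beta)\ge\frac12\log(k/\beta)$.

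*Expected regret.* Put
$$\epsilon=\min\Big\{\tau,\sqrt{\frac{K\log(I/\beta)}{15T}}\Big\},\qquad\lambda=\frac\epsilon{20\tau}.$$
Then $\epsilon\le\lambda/5$. Since $\tau\le16p_0D/3$, we have $\lambda T\ge c\mathcal R$.

Let $U=\bigcup_{t<T}U(\sigma_t)$. By Proposition 2(i), it satisfies the hypothesis of Lemma 5. Take $\mu^*=\mu^{\mathbf j}$ for the $\mathbf j$ given by that lemma. With probability at least $1-\beta-0.48>1/2$, all $\sigma_t$ are persuasive and $|U|\le K/3$. On this event, Proposition 2(ii) gives $\lambda_t:=1-V(\mu^*,\sigma_t)\ge\lambda$ for every $t$. Off this event we still have $\lambda_t\ge0$.

Let $N$ count the rounds in which the sender earns $0$. Since $\mathsf{OPT}(\mu^*)\ge1-\epsilon$, we have $\mathsf{Reg}\ge N-\epsilon T$. Hence
$$\mathbf E[\mathsf{Reg}]\ge\lambda T/2-\epsilon T\ge\lambda T/4 .$$

*Regret in probability.* Conditioning round by round gives $\mathbf E\exp\big((1-e^{-1})\sum_t\lambda_t-N\big)\le1$. Therefore
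$$\mathbf P\Big(\sum_t\lambda_t\ge\lambda T,\ N\le\lambda T/2\Big)\le e^{-\lambda T/8}.$$
We have $\epsilon/\tau\ge\min\{1,78/\sqrt T\}$. So $T\ge300$ implies $\lambda T\ge15$ and $e^{-\lambda T/8}<1/6$. Thus $\mathsf{Reg}\ge\lambda T/4$ with probability at least $1/3$. ∎

**Proof of Corollary 2.** (i) The upper bound is (3) with $\alpha=\beta$. For the lower bound, suppose $T$ samples suffice. Use the grid and the $\epsilon$ of the preceding proof, and apply Lemma 5 to $U(\hat\sigma)$. For some $\mathbf j$, with probability above $1/2$ the output loses at least $\lambda-\epsilon\ge\epsilon/(25\tau)$. Hence $\epsilon\le25\xi\tau<\tau$, which forces $T\ge K\log(I/\beta)/(15(25\xi\tau)^2)$.

(ii) Definition 2 holds with $S_a\equiv\Omega$, $g_{ab}=f_{ab}$, $\zeta_a=\eta_a$ and $d=D$, and we may take $M=1$. The analysis of $\mathfrak{Dual}$ used only $M\ge1$. The upper bound follows with $k=\min\{n,m\}$.

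For the lower bound, take $J=2$ and $I=\max\{1,\lfloor k/4\rfloor\}$. Build $\mathcal I(I,2)$ with $4D$ in place of $D$. At the centers in the proof of Proposition 2, each action beats every other by at least $4D(1-\tau)$. The utility $(u+2)/3$ therefore lies in $[0,1]$ and has margin at least $D$. The grid satisfies the three displayed size conditions in the proof of Theorem 3, and the rest of that proof applies. ∎

### C.3. Proof of Theorem 4

For (i), apply Lemma 3 with $S^*$, $p^*$ and $d^*$. Then sum over the calls to the learner as in the proof of Theorem 2, with $n$ in place of $k$.

For (ii), call $\sigma$ *fragile* if $\sigma(\omega,a)>0$ for some $a$ and some $\omega\in\Omega^*\setminus S_a^*$. Suppose such a $\sigma$ is persuasive for a distribution $\mu$ with support $\Omega^*$. The posterior after that recommendation $a$ is not supported in $S_a^*$, so it is not stable for $a$. Hence, for some $b$, the linear form
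$$x\mapsto\sum_{\omega\in\Omega^*}x(\omega)\sigma(\omega,a)f_{ab}(\omega)$$
is not identically zero but vanishes at $\mu$. There are finitely many such forms. So a fragile mechanism is persuasive only on a subset of $\Delta(\Omega^*)$ that is null for the uniform measure.

Let $E$ be the event that some $\sigma_t$ is fragile. For each state sequence and seed in $E$, the set of $\mu\in\Delta(\Omega^*)$ for which all $\sigma_t$ are persuasive is null. There are finitely many state sequences, and the law of the seed does not depend on $\mu$. By Fubini's theorem, for almost every $\mu\in\Delta(\Omega^*)$,
$$\mathbf P_\mu\big(E,\text{ and }\sigma_t\in\mathsf{Pers}(\mu)\text{ for all }t\big)=0 .$$
Thus $\mathbf P_\mu(E)\le\beta$ for almost every $\mu$ in the given open set. The function $\mu\mapsto\mathbf P_\mu(E)$ is a polynomial, so $\mathbf P_{\mu^*}(E)\le\beta$ by continuity.

With probability at least $1-2\beta$, then, every $\sigma_t$ is persuasive for $\mu^*$ and none is fragile. On this event $V(\mu^*,\sigma_t)\le\mathsf{OPT}_{S^*}(\mu^*)$ for all $t$. By Azuma–Hoeffding, the realized payoff exceeds $\sum_tV(\mu^*,\sigma_t)$ by more than $\sqrt{T\log(1/\beta)}$ with probability at most $\beta$. ∎
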